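\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\e{\epsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{Log-Periodic Oscillations in the Crossover from Mott to
Efros-Shklovskii Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crossover from Mott to Efros-Shklovskii hopping is studied using the exact
percolation threshold of the resistor network and the exact solution of Efros's
self-consistent equation for the Coulomb gap. We prove that the scaling
function oscillates about the Efros-Shklovskii law on a periodic scale in
$\log T$, with a relative amplitude of order $T^{\sigma/2}$. The universal
exponent $\sigma+i\omega$ is $0.133+0.987i$ in three dimensions and
$0.341+0.716i$ in two. The hopping exponent therefore overshoots $1/2$
infinitely many times. With the customary interpolation for the density of
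states it never does.
\end{abstract}
\maketitle

Strongly localized electrons conduct by variable-range hopping. For a constant
density of states the resistance obeys Mott's law,
$\log R\propto T^{-1/(d+1)}$, in $d$ dimensions \cite{mott}. Coulomb repulsion
depletes the states near the Fermi energy \cite{pollak,es}, and a gap of the
form $\rho(\e)\propto|\e|^{d-1}$ raises the exponent to $1/2$ \cite{es,book}.
Efros \cite{efros} derived a self-consistent equation for the whole shape of the
gap, which has since been analyzed for its leading power and iterated
numerically \cite{raikh,ess}.

Aharony, Zhang and Sarachik \cite{azs} proposed that a universal function joins
the two laws. Meir \cite{meir} derived such a function from percolation theory,
fitted it to the data of Massey and Lee \cite{mlee}, and found an overshoot in
its slope. His calculation makes two approximations. The percolation threshold
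is replaced by a fixed number of bonds per site, and the solution of Efros's
equation by the interpolation $\rho\propto\e^2/(\e^2+\e_0^2)$. Other approximate
forms followed \cite{rosenbaum}, and Amir, Oreg and Imry \cite{amir} obtained
the scaling law within a Hartree theory; see \cite{review} for a recent review.
Rigorous work \cite{fm,faggionato} has dealt with the limiting laws for
power-law densities of states, and not with the crossover.

Here we remove both approximations, for $d=2$ and $3$, and find that the result
changes qualitatively. With the interpolated density of states, the exact
threshold gives a hopping exponent
\[
p(T)=-\frac{d\log\log R}{d\log T}
\]
that never exceeds $1/2$. The true solution of Efros's equation, however, winds
around its limiting power law with a complex exponent
[Eq.~(\ref{dosresult})]. The resistance inherits this oscillation
[Eqs.~(\ref{main1}) and (\ref{main2})], so that $p$ passes above and below $1/2$
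indefinitely. To our knowledge neither oscillation has been noted before.

We work with the Miller-Abrahams network \cite{miller}. The sites form a Poisson
process in position and energy, with density $\rho(\e)$, and two sites at
distance $r$ are joined by a resistor
\begin{equation}
\log R_{ij}=\frac{2r}{\xi}+\frac{E_{ij}}{T},\qquad
E_{ij}=\begin{cases}
\max\{0,\,|\e_i|+|\e_j|-\gamma e^2/r\}, & \e_i\e_j<0,\\
\max\{|\e_i|,|\e_j|\}, & \e_i\e_j>0,
\end{cases}
\label{bond}
\end{equation}
where $\xi$ is the localization length. The value $\gamma=1$ includes the
electron-hole attraction \cite{book,meir} and $\gamma=0$ omits it. Our results
hold for any fixed $\gamma\ge0$. Following \cite{ahl}, we define the sample
resistance as the threshold value of $R$ above which the bonds with
$R_{ij}\le R$ form an infinite cluster. As in \cite{meir}, only sites with
$|\e|\le2T\log R$ take part. Equation (\ref{bond}) gives a downhill hop zero
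activation energy, whereas Ref.~\cite{meir} deletes such pairs. We shall say
where this difference matters.

The density of states is even in $\e$ and satisfies \cite{efros}
\[
\rho(\e)=\rho_0\exp\left\{-\alpha e^{2d}\int_0^\infty
\frac{\rho(\e')\,d\e'}{(\e+\e')^d}\right\},\qquad \e>0,
\]
with a positive number $\alpha$. Put $n=d-1$,
$\e_0=(\alpha e^{2d}\rho_0/n)^{1/n}$ and $\rho=\rho_0f(|\e|/\e_0)$. Then
\begin{equation}
f(x)=\exp\left\{-n\int_0^\infty\frac{f(y)\,dy}{(x+y)^d}\right\}.
\label{sce}
\end{equation}
It will be convenient to factor out the Efros-Shklovskii power by writing
$f(x)=x^nh(x)$.

Measure energies in units of $\e_0$ and lengths in units of $e^2/\e_0$. The
density of sites becomes $\kappa f$, with $\kappa=n/\alpha$, and
$\log R_{ij}=A(r+E_{ij}/\tau)$, where
\[
A=\frac{2e^2}{\xi\e_0},\qquad \tau=\frac{T}{T_x},\qquad T_x=\frac{\e_0}{A}.
\]
For a trial value $\log R=A\ell$, put $w=\tau\ell$. The participating sites have
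energies in $[-2w,2w]$, and a bond is open if $r/\ell+E_{ij}/w\le1$. No sample
parameter is left, so the exact threshold has the scaling form of
\cite{azs,meir},
\begin{equation}
\log R=A\,F(\tau).
\label{scaling}
\end{equation}
The network grows with both $\ell$ and $w$. Hence $F$ is nonincreasing and
$\tau F$ is nondecreasing. In particular $\log F$ is a Lipschitz function of
$\log\tau$, and $p$ exists almost everywhere.

Mott's law is recovered at large $\tau$. Rescale lengths by $\ell$ and energies
by $w$, and put $g=\tau\ell^{d+1}$ and $\beta=\tau\ell^2$. The density of sites
of energy $x$ is now $\kappa gf(w|x|)$, the bond condition is $r+E_{ij}\le1$,
and the Coulomb term is $\gamma/\beta r$. When $\tau\to\infty$ at fixed $g$, both
$w$ and $\beta$ diverge, and $f(w|x|)\to1$. Let $g_0$ be the threshold of the
limiting network, which has $f=1$ and $\gamma=0$.

If $g>g_0$, the limiting network still percolates when its bonds are required to
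satisfy $r+E_{ij}\le1-\eta$, provided $g(1-\eta)^{d+1}>g_0$. Relabeling its
energies to obtain the density $f(w|x|)$ moves them uniformly little, and the
Coulomb term only adds bonds. So percolation persists at large $\tau$. If
$g<g_0$, we use the theorem of Faggionato and Mimun \cite{fm}: below its
critical density the limiting network connects a given site to distance $L$ with
a probability exponentially small in $L$. The probability that a box of side $L$
is connected to the outside of the concentric box of side $3L$ can thus be made
arbitrarily small. This event involves finitely many sites, so at fixed $L$ it
stays improbable for large $\tau$. A Peierls argument on the boxes then excludes
an infinite cluster. Therefore
\begin{equation}
F(\tau)\simeq(g_0/\tau)^{1/(d+1)},\qquad\tau\to\infty .
\label{mottlimit}
\end{equation}

For low temperatures a different scaling is useful. Rescale energies by $w$ and
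lengths by $1/w$, which leaves the Coulomb term equal to $\gamma/r$. The network
becomes
\begin{equation}
\text{sites of density }\ \kappa|x|^nh(w|x|),\quad|x|\le2;\qquad
\text{bonds with }\ r/\beta+E_{ij}\le1 .
\label{net}
\end{equation}
Let $\beta_c(w)$ be its threshold in $\beta$ at fixed $w$. Let $\beta_0$ be the
threshold of the \emph{pure} network, in which $h\equiv1$. Both are positive and
finite. Indeed, bonds are no longer than $\beta$, while all sites with
$|x|\le1/4$ are linked up to distance $\beta/2$. The pure network gives the
Efros-Shklovskii law $\log R=(T_{ES}/T)^{1/2}$, with $T_{ES}=2\beta_0e^2/\xi$.

One consequence is immediate. Suppose that $h$ is nonincreasing, as it is for
the interpolation $f=x^2/(1+x^2)$ in three dimensions. Lowering $\tau$ at fixed
$\beta$ lowers $w=(\beta\tau)^{1/2}$, which only adds sites to (\ref{net}). Thus
$\tau F^2$ is nondecreasing in $\tau$, that is,
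\begin{equation}
p\le1/2\quad\text{at all temperatures, if $h$ is nonincreasing.}
\label{noover}
\end{equation}
The argument is the same if downhill pairs, or bonds between sites of equal
sign, are deleted as in \cite{meir}. With the density of states used there, the
true percolation threshold cannot give an exponent above $1/2$. An overshoot has
to come from structure in $h$, so we turn to Eq.~(\ref{sce}) itself.

This equation has exactly one nonnegative solution. Its right side maps the set
of nondecreasing functions with values in $[0,1]$ continuously into itself. That
set is convex and compact in $L^1(e^{-x}dx)$, so Schauder's theorem gives a
solution. Every solution is smooth and increasing, and
$\exp(-x^{-n})\le f\le1$. Differentiation gives
\begin{equation}
\frac{xh'(x)}{h(x)}=n\,[m(x)-1],\qquad
m(x)=\frac{xf'(x)}{nf(x)}
=d\,h(x)\int_0^\infty\frac{f(xu)}{f(x)}\,\frac{du}{(1+u)^{d+1}} .
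\label{m}
\end{equation}
For $d=2$ the range $u>1$ gives $m\ge h/4$. For $d=3$, Eq.~(\ref{sce}) shows
that $x^4f'/f$ is increasing. Integrating $f'/f$ from $x$ to $xu$ then gives
\[
f(xu)/f(x)\ge\exp\{\tfrac23m(x)(1-u^{-3})\}\ge1+\tfrac23m(x)(1-u^{-3}).
\]
We insert this in (\ref{m}) and keep the range $u>0.7$. The elementary integral
$\int_{0.7}^\infty(1-u^{-3})(1+u)^{-4}du\approx0.005$ is positive, so
$m\ge h/1.7^3>h/5$. In either dimension, if $h$ exceeded $5$ at some point it
would increase from there on, contradicting $h\le x^{-n}$. Hence
\begin{equation}
0<h\le5 .
\label{five}
\end{equation}
Two solutions therefore differ by at most $5\min(x^n,x^{-n})$. This makes the
following integrals absolutely convergent:
\[
\int(f_1-f_2)\log\frac{f_1}{f_2}\,dx
=-n\iint\frac{(f_1-f_2)(x)\,(f_1-f_2)(y)}{(x+y)^d}\,dx\,dy .
\]
The kernel is positive definite, since
$(x+y)^{-d}\propto\int_0^\infty t^ne^{-tx}e^{-ty}dt$. The right side is thus at
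most zero, while the left integrand is nonnegative. So $f_1=f_2$.

To find the low-energy behavior, put $\theta=\log x$, $v=\log h$ and
$\phi=h-1=e^v-1$. Write $(k\star\phi)(\theta)=\int k(z)\phi(\theta+z)\,dz$.
Equation (\ref{m}) becomes
\begin{equation}
v'=k\star\phi,\qquad k(z)=\frac{nd\,e^{dz}}{(1+e^z)^{d+1}},\qquad\int k\,dz=n .
\label{wright}
\end{equation}
This is a relative of Wright's delayed logistic equation \cite{wright}. The
states that deplete a given energy are spread over a range of $\log\e$, and this
spread acts as a delay. A beta integral gives, for $-d<\Re s<1$,
\begin{equation}
\int k(z)e^{sz}dz=sG(s),\qquad G(s)=\frac{\pi P(s)}{\sin\pi s},\qquad
P(s)=\prod_{j=1}^{n}(j+s).
\label{G}
\end{equation}
The exponents of the linearized equation are thus the roots of $G(s)=1$.

All that follows rests on three inequalities. The first is
\begin{equation}
v\phi\ge\tfrac14(\log5)\,\phi^2,\qquad\tfrac14\log5>0.402 ,
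\label{sector}
\end{equation}
which follows from (\ref{five}) because $(e^v-1)/v$ is increasing. The other two
state that, for real $t$,
\begin{equation}
\Re[(1-2it)G(it)]\le0.4,\qquad\Re G(\tfrac32+it)\le0.4 .
\label{freq}
\end{equation}
For $d=2$ the left sides are $-\pi t/\sinh\pi t$ and $-5\pi/(2\cosh\pi t)$, both
negative. For $d=3$ they are $\pi t(2t^2-1)/\sinh\pi t$ and
$\pi(t^2-35/4)/\cosh\pi t$. With $z=\pi|t|$ and $\sinh z\ge z+z^3/6+z^5/120$,
the first bound reduces to
\[
\frac75-\Big(\frac2{\pi^2}-\frac1{15}\Big)z^2+\frac{z^4}{300}\ge0 .
\]
This quadratic in $z^2$ has a negative discriminant, as $0.01849<0.01866$. The
second expression is positive only for $t^2>35/4$, where $\cosh z\ge z^4/24$
bounds it by $24/(\pi^3t^2)<0.1$.

These inequalities locate the roots. Apply the argument principle to $1-G$ in
the strip $0\le\Re s\le3/2$, with the left boundary passing just to the left of
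the pole at $s=0$. On the right boundary $\Re(1-G)>0$. On the left boundary both
$1-2s$ and $(1-2s)(1-G)$ have positive real part. This includes the indentation,
where $(1-2s)(1-G)=-n/s+c_0+O(s)$ with $c_0\ge0.6$. Also $1-G\to1$ as
$|\Im s|\to\infty$. So $1-G$ is never zero or negative on the contour, and has
as many zeros inside as poles. The poles are $s=0$ and $s=1$. The two zeros are
$s_1$ and its conjugate, where
\begin{equation}
\sin\pi s_1=\pi P(s_1),\qquad s_1=\sigma+i\omega\simeq
\begin{cases}0.341+0.716\,i,&d=2,\\ 0.133+0.987\,i,&d=3.\end{cases}
\label{root}
\end{equation}
These values follow from one Newton step for $D(s)=\sin\pi s-\pi P(s)$, starting
at $0.34+0.72i$ and at $0.13+0.99i$. At both points $|D/D'|<0.005$ and
$|D'|>13$, and $|D''|<130$ within a distance $0.009$. Rouch\'e's theorem places a
root within that distance. In particular $0<\sigma<1/2$ and $0<\omega<1$, which
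is all that the proofs need.

A linear analysis does not show that the solution approaches the power law at
all. To prove that it does, we use Popov's frequency method \cite{popov}. Let
$k_1(z)=\int_z^\infty k$ for $z>0$ and $k_1(z)=-\int_{-\infty}^zk$ for $z<0$.
Its transform is $G(s)-n/s$, and $\Psi=v-k_1\star\phi$ satisfies $\Psi'=n\phi$.
On $I=[-\Lambda,0]$ we evaluate $\int_I\phi\,(v-2v')\,d\theta$ in two ways:
\begin{equation}
\int_Iv\phi\,d\theta-2\Big[e^v-v\Big]_{-\Lambda}^0
=\int_I\phi\,\big((k_1-2k)\star\phi\big)\,d\theta
+\frac1{2n}\Big[\Psi^2\Big]_{-\Lambda}^0 .
\label{popov}
\end{equation}
The boundary terms at $-\Lambda$ are positive on the left and nonpositive on the
right. Since $\phi$ is bounded and the kernels decay exponentially, restricting
$\phi$ to $I$ inside the convolution changes the right side by an amount bounded
in $\Lambda$. By Parseval's theorem and the first bound in (\ref{freq}), the
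restricted integral is at most $0.4\int_I\phi^2$. Together with (\ref{sector})
this gives $0.402\int_I\phi^2\le0.4\int_I\phi^2+{\rm const}$. Hence
$\int_{-\infty}^0\phi^2\,d\theta$ is finite. The derivative $\phi'=hv'$ is
bounded, so $v\to0$ as $\theta\to-\infty$.

Next we find the rate. Let $U=e^v-1-v\ge0$, so that $v'-k\star v=k\star U$. Both
$v$ and $U$ grow at most linearly in $|\theta|$, and the symbol $s-sG(s)$ has no
zero on the imaginary axis. Fourier inversion therefore gives $v=Q\star U$,
where $Q$ has the transform
\[
\hat Q(s)=\frac{G}{1-G}=\frac{\pi P(s)}{D(s)} .
\]
This is analytic near the imaginary axis and decays exponentially in $|\Im s|$.
So $J=\int|Q(z)|e^{\mu|z|}dz$ is finite for some $\mu>0$. Because $v\to0$ at
$-\infty$, there is a constant $K$ with $U\le|v|/2J+Ke^{\mu\theta}$ on the whole
line. For $\eta>0$ the finite quantity $M=\sup|v|/(e^{\mu\theta}+\eta)$ then
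obeys $M\le M/2+JK$. Letting $\eta\to0$ gives $v=O(e^{\mu\theta})$.

Whenever such a bound holds, $U=O(e^{2\mu\theta})$, and
$\hat U(s)=\int Ue^{-s\theta}d\theta$ is analytic for $0<\Re s<2\mu$. For small
$\nu>0$,
\begin{equation}
v(\theta)=\frac1{2\pi i}\int_{\Re s=\nu}\hat Q(s)\,\hat U(s)\,e^{s\theta}\,ds .
\label{contour}
\end{equation}
Moving the contour to the right replaces $\mu$ by any number below
$\min(2\mu,\sigma)$. After finitely many such steps $\hat U$ is known to be
analytic for $0<\Re s<2\sigma$. Crossing the simple poles $s_1$ and $\bar s_1$,
we obtain
\begin{equation}
f(x)=x^{d-1}\big[1+\Re(Cx^{s_1})+O(x^\mu)\big],\qquad x\to0,
\label{dosresult}
\end{equation}
for every $\mu<2\sigma$, where $C=-2\pi P(s_1)\hat U(s_1)/D'(s_1)$.

It is essential that $C\ne0$. If $C$ vanished, the two poles would be absent
from (\ref{contour}). The doubling could then be continued until $\mu>3/2$,
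since $D$ has no other zero with $0\le\Re s\le3/2$. On the line $\Re s=3/2$ the
transforms of $v$ and $\phi=v+U$ would exist and satisfy $\hat v=\hat Q\hat U$,
that is, $\hat v=G\hat\phi$. As in the circle criterion \cite{zames}, Parseval's
theorem and the second bound in (\ref{freq}) would give
\[
\int v\phi\,e^{-3\theta}d\theta
=\frac1{2\pi}\int\Re G(\tfrac32+it)\,|\hat\phi(\tfrac32+it)|^2dt
\le0.4\int\phi^2e^{-3\theta}d\theta .
\]
By (\ref{sector}) this forces $\phi\equiv0$, which contradicts $f\le1$. So the
self-consistent density of states crosses the Efros-Shklovskii power law
infinitely many times.

A sum rule shows that the departure from the interpolation is large. Split $h$
in Eq.~(\ref{sce}) into the step function $\Theta(1-y)$ and a remainder. The
step contributes $\int_0^1y^n(x+y)^{-d}dy=-\log x-\sum_{j\le n}1/j+o(1)$. Letting
$x\to0$ and using (\ref{dosresult}), we find
\begin{equation}
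\int_0^\infty\big[h(y)-\Theta(1-y)\big]\frac{dy}{y}=\sum_{j=1}^{d-1}\frac1j .
\label{sumrule}
\end{equation}
In three dimensions this equals $3/2$, and $h\le y^{-2}$ then implies
$\int_0^1(h-1)\,dy/y\ge1$. The function $x^2/(1+x^2)$ has the correct limits at
both ends, but it gives zero in (\ref{sumrule}).

It remains to carry the oscillation over to the resistance. This is not
automatic. The network (\ref{net}) samples all energies down to zero, so it
always contains both an excess and a deficit of sites. Nor do we know that the
threshold is differentiable in $h$. We avoid both difficulties by mapping one
network into another, bond by bond.

Consider two networks of the form (\ref{net}), with parameters $\beta_1$ and
$\beta_2$. Let $\kappa N_1(x)$ and $\kappa N_2(x)$ be their densities of sites
with energy between $0$ and $x$. Multiply the positions in the first network by
$\lambda$. Keep the signs of the energies, and map their magnitudes by the
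increasing function $X$ defined by
\[
\lambda^dN_2(X(x))=N_1(x).
\]
If $X(2)\le2$, the image is the Poisson process of the second network,
restricted to energies of magnitude at most $X(2)$. If in addition open bonds
are mapped to open bonds, percolation of the first network implies percolation
of the second.

We take one network to be pure and the other to have the factor $h(w|x|)$, with
$w\to0$. Put $\delta=w^\sigma$, $\lambda=1-a\delta$ and
$\beta_2=(1-c\delta)\beta_1$, with constants $a$ and $c$ to be chosen.
Integrating (\ref{dosresult}) gives, uniformly for $0\le x\le2$,
\begin{equation}
X(x)=\frac x\lambda-\delta\,\chi(x)+o(\delta),\qquad
\chi(x)=\pm\,x\,\Re\frac{Cw^{i\omega}x^{s_1}}{d+s_1} .
\label{map}
\end{equation}
The upper sign applies when the first network is the pure one.

Take two sites of opposite sign, with energies of magnitude $x$ and $x'$. The
quantity $r/\beta+E_{ij}$ increases with $r$, so it is enough to check the
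longest open bond between such sites. For this bond, with $q=r/\beta_1$, we have
$E_{ij}=1-q$, and hence $x+x'\ge1-q$. The map changes $q$ to
$q'=\lambda q/(1-c\delta)$, and divides the Coulomb term by $\lambda$. By
(\ref{map}) the new activation energy is at most
$\max\{0,\,(1-q)/\lambda-\delta\chi(x)-\delta\chi(x')+o(\delta)\}$. The new value
of $r/\beta+E_{ij}$ is therefore at most $\max\{q',\,1+\delta\Delta+o(\delta)\}$,
where
\begin{equation}
\Delta=a(1-2q)+cq-\chi(x)-\chi(x').
\label{Delta}
\end{equation}
For sites of equal sign the same formula holds with $x'=0$ and $x$ the larger
magnitude. The comparison thus applies for all small $w$, uniformly in
$\beta_1$, if
\begin{equation}
c\le a,\qquad 2a<\chi(2),\qquad
\Delta<0\ \text{ for }\ 0\le q\le1,\ \ 0\le x,x'\le2,\ \ x+x'\ge1-q,
\label{cond}
\end{equation}
with margins in the last two conditions that do not depend on $w$.

A first choice bounds the size of the correction. Let $|\chi|\le B$ on $[0,2]$
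for all $w$, and take $a=-3B$, $c=-6B$. Then $\Delta\le-B$, and (\ref{cond})
holds for both signs in (\ref{map}). Comparing in both directions gives
\begin{equation}
\big|\log[\beta_c(w)/\beta_0]\big|\le6Bw^\sigma .
\label{upper}
\end{equation}

A second choice fixes its sign. Since $C\ne0$, there is a sequence
$w_j=w_*e^{-j\pi/\omega}$ along which
\begin{equation}
\chi(x)=b\,x\,(8x)^\sigma\,\frac{\sin(\omega\log8x)}{\omega},\qquad b>0,
\label{chi}
\end{equation}
if the upper sign in (\ref{map}) is taken for odd $j$ and the lower sign for even
$j$. We claim that
\begin{equation}
\chi(x)>\tfrac15b\,(2x-\tfrac12),\qquad0\le x\le2 .
\label{line}
\end{equation}
For $x\le1/8$ we have $|\chi|/b\le x\log(1/8x)<0.046$, while the right side of
(\ref{line}) is at most $-0.05b$. For $1/8<x\le2$ we have $0<\log8x<\pi$. Since
$\omega<1$, concavity of the sine gives $\chi/b\ge x\sin(\log8x)>0$, which
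settles $x\le1/4$. For $1/4\le x\le2$ we have
$\sin(\log8x)\ge\sin(\log16)>0.36$, and $0.36x>0.4x-0.1$. This proves
(\ref{line}), and by continuity it holds with some margin $\zeta>0$.

Now take $a=b/5$ and $c=\min(a,\zeta)>0$. Then $\chi(2)>3.5a$, and
\[
\Delta\le2a(1-q-x-x')+cq-2\zeta\le-\zeta .
\]
So (\ref{cond}) is satisfied. For large odd $j$ we conclude that
$\beta_c(w_j)\le(1-cw_j^\sigma)\beta_0$. For large even $j$ we conclude that
$\beta_0\le(1-cw_j^\sigma)\beta_c(w_j)$.

Finally we return to the temperature, using $w=(\beta\tau)^{1/2}$. By
(\ref{upper}), if $K$ is large enough and $\tau$ is small, the network percolates
at $\beta=\beta_0(1+K\tau^{\sigma/2})$ and does not at
$\beta=\beta_0(1-K\tau^{\sigma/2})$. Next put
$\tilde\beta_j=\beta_0[1+\frac12(-1)^jcw_j^\sigma]$ and
$\tau_j=w_j^2/\tilde\beta_j$. At $(\tau_j,\tilde\beta_j)$ the network percolates
for large odd $j$ and does not for large even $j$. Since
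$\tau F^2/\beta_0=T(\log R)^2/T_{ES}$, we arrive at our main result. There are
positive constants $K$ and $K'$ such that, at all sufficiently low temperatures,
\begin{equation}
\left|\frac{\log R(T)}{(T_{ES}/T)^{1/2}}-1\right|
\le K\Big(\frac T{T_x}\Big)^{\sigma/2},
\label{main1}
\end{equation}
and such that, at the temperatures $T_j=\tau_jT_x$ with $j$ large,
\begin{equation}
(-1)^j\left[\frac{\log R(T_j)}{(T_{ES}/T_j)^{1/2}}-1\right]
\ge K'\Big(\frac{T_j}{T_x}\Big)^{\sigma/2},\qquad
\frac{T_j}{T_{j+1}}\to e^{2\pi/\omega}.
\label{main2}
\end{equation}
The power $\sigma/2$ is therefore sharp. Taking differences, the average of
$p-1/2$ over $\log T$ between $T_{j+1}$ and $T_j$ is of exact order
$(T_j/T_x)^{\sigma/2}$. It is positive for odd $j$ and negative for even $j$.
The exponents $\sigma$ and $\omega$ depend only on the dimension, and not on
$\alpha$, $\gamma$, $\rho_0$ or $\xi$. The proof of (\ref{main1}) and
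(\ref{main2}) is unchanged if bonds between sites of equal sign are omitted.

In three dimensions the approach to the Efros-Shklovskii law is very slow. The
relative correction decays as $T^{0.067}$. For the interpolated density of
states, the argument leading to (\ref{upper}), with $\delta=w^2$, gives a
correction that is $O(T)$. Successive temperatures $T_j$ differ by a factor of
about $580$, over which the envelope falls only by
$e^{-\pi\sigma/\omega}\approx0.65$. In two dimensions these numbers are about
$6400$ and $0.22$. An experiment would thus cover at most about one swing, and
would see it as an apparent exponent different from $1/2$. The oscillating part
of $\log R$ itself grows as $T^{-(1-\sigma)/2}$, so no power-law prefactor can
absorb it. Gap widths obtained by fitting to an interpolated density of states,
including the one from which a polaron size was inferred in \cite{meir}, should
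be reexamined with the solution of Eq.~(\ref{sce}).

The results have definite limits. Like Ref.~\cite{meir}, they take as given
Efros's equation, a Poisson distribution of sites and the percolation criterion.
They are not theorems about the full Coulomb-glass Hamiltonian. Equations
(\ref{noover}) and (\ref{dosresult}) do not depend on how downhill pairs are
treated. The proof of (\ref{main1}) and (\ref{main2}) uses the monotonicity of
(\ref{bond}) in $r$, and does not cover the rule that deletes those pairs. We
have not evaluated the amplitude or the phase of the oscillation, and have made
no fit to data. Simulations of the Coulomb glass give gap exponents larger than
$d-1$ \cite{mobius}, as Eq.~(\ref{dosresult}) does over half of each period.
Whether the two effects are related is open.

In conclusion, we have obtained the low-temperature form of the crossover
function without a bond-counting criterion or a model density of states. The
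customary interpolation cannot produce a hopping exponent above $1/2$. The
self-consistent gap does produce one, and the overshoot recurs indefinitely with
a universal period in $\log T$ and a universal rate of decay. Complex exponents
are usually associated with a discrete scale invariance \cite{sornette}. Here
they arise from the self-consistency of the Coulomb gap alone.

\end{document}
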